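\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Rate-distance tradeoffs above capacity determined within a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Close to the Plotkin point, even the order of magnitude of the best rate of a code is unknown. At distance $\epsilon$ from that point, the lower bounds are of order $\epsilon^2$ and the upper bounds are of order $\epsilon^2\log(1/\epsilon)$. The same gap appears for codes above the Shannon capacity of a graph.

We give edge-weighted graphs for which the gap closes. A letter is a $q$-ary string of length $m$ with one marked position, and only marked positions can be altered. The case $m=1$ is the Hamming space. For every $m\ge2$ we find the Plotkin point and determine the rate above capacity within a constant factor, at all distances simultaneously. Near the Plotkin point this rate is of order $\epsilon^2$. The factor tends to one as $m$ grows, and the limiting tradeoff is given by the $q$-ary Gilbert-Varshamov function. For the unweighted Kneser graphs we prove an analogous statement, but only for a restricted class of codes.
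\end{abstract}

\section{Introduction}
An edge-weighted graph $G$ is a finite alphabet $V$ with a symmetric function $d:V\times V\to[0,\infty]$ that vanishes on the diagonal. The distance between two words of $V^n$ is the sum of the distances between their letters. Let $G(n,t)$ be the graph on $V^n$ that joins distinct words at distance at most $t$, and let
\[
R^*(G,\delta)=\limsup_{n\to\infty}\frac1n\log\alpha(G(n,\delta n)).
\]
This is the setting of Dalai \cite{dalai}. Cullina, Dalai and Polyanskiy \cite{cdp} studied the unweighted case, in which distinct letters are at distance $1$ or $\infty$.

For large $\delta$ we have $R^*(G,\delta)=\log\Theta(G)$, where $\Theta(G)$ is the Shannon capacity \cite{shannon} of the graph formed by the finite distances. We call $R^*(G,\delta)-\log\Theta(G)$ the \emph{excess rate}. The \emph{Plotkin point} $\delta_P$ is the infimum of the distances at which the excess rate is zero. For real $q>1$ put
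\[
R_{GV}(q,\delta)=\begin{cases}D(\delta\,\|\,1-1/q),&\delta\le 1-1/q,\\ 0,&\text{otherwise,}\end{cases}
\]
where $D$ is the binary divergence. Two families show the state of the problem.
\begin{enumerate}
\item \emph{Hamming spaces}, $G=K_q$. At $\delta=\delta_P-\epsilon$ the Gilbert-Varshamov rate $R_{GV}(q,\delta)$ is of order $\epsilon^2$, and the linear programming bound \cite{mrrw} is of order $\epsilon^2\log(1/\epsilon)$. The binary bound was recently improved \cite{openai,ag} (see also \cite{barg}), and the rate of Delsarte's program has been determined \cite{salmon}. The logarithm survives, because the optimum of the program is itself of that order \cite{sam}.
\item \emph{Kneser graphs} $K_{c,a}$. The vertices are the $a$-subsets of a $c$-set, disjoint sets are adjacent, and $\Theta=\binom{c-1}{a-1}$ \cite{lovasz}. It is shown in \cite{cdp} that the excess rate lies between the same two bounds, taken at the alphabet size $c/a$, which need not be an integer. This locates the Plotkin point and leaves the same logarithmic gap.
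\end{enumerate}
For very general adversarial channels it is known when a positive rate is possible \cite{wang,zbj}. We are not aware, however, of a finite alphabet for which the order of the excess rate at the Plotkin point has been determined.

We give such alphabets. For integers $q\ge2$ and $m\ge1$, the \emph{marked alphabet} $M_{q,m}$ has letters $(j,x)\in[m]\times\Z_q^m$. We call $j$ the mark. The distance is
\begin{equation}\label{eq:def}
d\big((j,x),(j',x')\big)=d_H(x,x')
\end{equation}
if $x$ and $x'$ agree outside $\{j,j'\}$, and it is infinite otherwise. Here $d_H$ is the Hamming distance, so $M_{q,1}=K_q$. Put
\[
q_m=\frac{2mq}{2m+q-1},\qquad
\kappa_{q,m}=\Big(1+\frac{q-2}{2m}\Big)\Big(\frac{m}{m-1}\Big)^{2}.
\]
Our main result is that $\Theta(M_{q,m})=q^{m-1}$ and that, for all $m\ge 2$ and all $\delta\ge0$,
\begin{align}
R^*(M_{q,m},\delta)&\ge\log q^{m-1}+R_{GV}(q_m,\delta/2),\label{eq:LB}\\
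R^*(M_{q,m},\delta)&\le\log q^{m-1}+\kappa_{q,m}\,R_{GV}(q_m,\delta/2).\label{eq:UB}
\end{align}
The upper bound holds for all codes. Thus the excess rate is of order $\epsilon^2$ as soon as $m\ge2$. Since $\kappa_{q,m}\to1$, it is determined to any prescribed relative accuracy on a sufficiently large fixed alphabet.

The marked alphabets use the weights $0,1,2,\infty$, so they lie in the setting of \cite{dalai} but not in that of \cite{cdp}. We have not been able to close the gap for any unweighted graph, and we do not improve the bounds for Hamming spaces or for the pentagon. For Kneser graphs we show that the lower bound of \cite{cdp} is optimal within a constant factor among codes assembled from products of maximum independent sets (Theorem~\ref{thm:kneser}).

The tools are classical. As in \cite{cdp}, the construction takes a union of random copies of an independent set and deletes the conflicts. The added step is to split the distance of a pair between its two words. The converse is the Elias-Bassalygo argument \cite{bassalygo}, which Blahut \cite{blahut} and Dalai \cite{dalai} extended to general distances. What is new is an alphabet on which the two arguments meet. The closest phenomenon we know of is coding for localized errors \cite{bgp}. There the encoder is told which positions are at risk, and the Hamming bound is asymptotically attained.

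Logarithms are natural, $[m]=\{1,\dots,m\}$, and $\alpha$ is the independence number. We write $H_q(\beta)=\log q-D(\beta\|1-1/q)$ for the $q$-ary entropy and, throughout,
\[
\theta=1-\frac1q,\qquad \theta_m=\theta\Big(1-\frac1{2m}\Big)=1-\frac1{q_m}.
\]

\section{Preview Examples}
The alphabet $M_{q,m}$ describes a simple channel. In each block of $m$ symbols the sender chooses one position to expose. An adversary who knows the codeword may change exposed symbols. The receiver sees all the symbols but not the marks. A code of distance greater than $2\tau n$ corrects $\tau n$ changes.

The smallest new case is $M_{2,2}$, with eight letters. Its capacity is $\log 2$ and its Plotkin point is $3/4$. Theorems~\ref{thm:ach} and~\ref{thm:conv} give
\[
\Big(\frac{8}{15}-o(1)\Big)\epsilon^2\le R^*\Big(M_{2,2},\frac34-\epsilon\Big)-\log2\le(2+o(1))\epsilon^2 .
\]
Over the whole range of distances the two bounds differ by a factor of at most $\kappa_{2,2}=4$.

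For larger $m$ they are much closer: $\kappa_{2,10}<1.24$ and $\kappa_{2,100}<1.021$. In the limit,
\[
\lim_{m\to\infty}\big[R^*(M_{q,m},\delta)-\log q^{m-1}\big]=R_{GV}(q,\delta/2).
\]
This holds for every $q$. It includes the large alphabets for which, at $m=1$, algebraic-geometric codes beat random ones \cite{tvz}.

The difference between $m=1$ and $m\ge2$ can be seen in the Elias argument. In a Hamming ball of relative radius $\beta$, the average distance is stationary at $\beta=\theta$. Shrinking the ball by $\epsilon$ costs a rate of order $\epsilon^2$ and gains a distance of order only $\epsilon^2$, so the resulting bound is linear. With several marks, two words in a ball usually deviate from the center at different positions, and these deviations cannot cancel. The gain in distance is then of order $\epsilon$, and the bound becomes quadratic.

Our partial result for unweighted graphs applies, for instance, to the Petersen graph $K_{5,2}$. The codes considered in Section~\ref{sec:kneser} have excess rate at most $\frac83R_{GV}(5/2,\delta)$ on this graph.

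\section{Achievability bounds}
We start with a general construction. We use the convention $e^{-\infty}=0$.

\begin{proposition}\label{prop:split}
Let $V$ be partitioned into classes $S_u$, $u\in U$, each of size $s$, such that distinct letters of a class are at infinite distance. Suppose that $\rho:V\times U\to[0,\infty]$ satisfies
\begin{equation}\label{eq:split}
d(v,v')\ge\rho(v,u')+\rho(v',u)\quad\text{for } v\in S_u,\ v'\in S_{u'}.
\end{equation}
For $\lambda>0$ let $L(\lambda)=\max_v|U|^{-1}\sum_{u}e^{-\lambda\rho(v,u)}$. Then
\[
R^*(G,\delta)\ge\log s-\lambda\delta/2-\log L(\lambda).
\]
\end{proposition}
\begin{IEEEproof}
Extend $\rho$ additively to words, and for $u\in U^n$ write $S_u=S_{u(1)}\times\dots\times S_{u(n)}$. If $X\in V^n$ is fixed and $u$ is uniform on $U^n$, Markov's inequality gives
\[
P[\rho(X,u)\le\delta n/2]\le p:=e^{\lambda\delta n/2}L(\lambda)^n.
\]
Let $N=\lceil 1/(2p)\rceil$ and draw $u_1,\dots,u_N$ independently and uniformly from $U^n$. Keep a pair $(k,X)$ if $X\in S_{u_k}$ and $\rho(X,u_l)>\delta n/2$ for every $l\ne k$. Given $u_k$, each $X\in S_{u_k}$ is rejected with probability at most $(N-1)p\le1/2$. So for some outcome at least $Ns^n/2\ge s^n/(4p)$ pairs are kept.

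Consider two distinct kept pairs $(k,X)$ and $(l,X')$. If $k=l$, then $X$ and $X'$ are distinct words of $S_{u_k}$, and their distance is infinite. If $k\neq l$, then by \eqref{eq:split}
\[
d(X,X')\ge\rho(X,u_l)+\rho(X',u_k)>\delta n .
\]
The kept words are therefore distinct and form an independent set of $G(n,\delta n)$.
\end{IEEEproof}

Each word is tested only at radius $\delta n/2$. This is what allows the construction to approach a sphere-packing bound.

\begin{theorem}\label{thm:ach}
For all $q\ge2$, $m\ge1$ and $\delta\ge0$,
\[
R^*(M_{q,m},\delta)\ge\log q^{m-1}+R_{GV}(q_m,\delta/2).
\]
\end{theorem}
\begin{IEEEproof}
Let $U=[m]\times\Z_q$ and $S_{(j,\sigma)}=\{(j,x):x_j=\sigma\}$. Each class has $q^{m-1}$ letters. Two distinct letters of a class differ outside their common mark, so they are at infinite distance. Define
\[
\rho\big((j,x),(j',\sigma')\big)=
\begin{cases}\ind{x_{j'}\ne\sigma'},&j'\ne j,\\[2pt]
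\frac12\ind{x_{j}\ne\sigma'},&j'=j.\end{cases}
\]
Take letters $(j,x)$ and $(j',x')$ at finite distance. If $j\ne j'$, their distance is $\ind{x_{j'}\ne x'_{j'}}+\ind{x'_j\ne x_j}$. If $j=j'$, it is $\ind{x_j\ne x'_j}$. In both cases \eqref{eq:split} holds with equality.

For a fixed letter and a uniformly random class, $\rho$ takes values in $[0,1]$ and has mean
\[
\Big(1-\frac1m\Big)\theta+\frac1m\cdot\frac\theta2=\theta_m .
\]
Convexity of the exponential gives $L(\lambda)\le1-\theta_m+\theta_me^{-\lambda}$. Finally, for every $\tau\ge0$,
\[
\sup_{\lambda>0}\big[-\lambda\tau-\log(1-\theta_m+\theta_me^{-\lambda})\big]=R_{GV}(q_m,\tau).
\]
Apply Proposition~\ref{prop:split} and take $\tau=\delta/2$.
\end{IEEEproof}

\section{Converse bound}
Define
\begin{equation}\label{eq:phi}
\varphi(\beta)=\beta-\frac{\beta^2}{2m\theta}.
\end{equation}
This function is concave, and it increases on $[0,\theta]$ from $0$ to $\theta_m$.

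\begin{theorem}\label{thm:conv}
Let $q\ge2$, $m\ge1$ and $0\le\beta\le\theta$. If $\delta\ge2\varphi(\beta)$, then
\[
R^*(M_{q,m},\delta)\le\log q^{m-1}+R_{GV}(q,\beta).
\]
\end{theorem}
\begin{IEEEproof}
Let $C$ be a code of length $n$ with all distances greater than $\delta n$, and let $w=\lfloor\beta n\rfloor$. For $z=(z_1,\dots,z_n)\in(\Z_q^m)^n$, let $B(z)$ be the set of words $((j_i,x_i))_{i\le n}$ such that
\begin{itemize}
\item $x_i$ agrees with $z_i$ outside position $j_i$, for every $i$;
\item $x_i\ne z_i$ for exactly $w$ indices $i$.
\end{itemize}
Every word lies in exactly $\binom nw(q-1)^w$ of the sets $B(z)$. Hence for some $z$ the subcode $C'=C\cap B(z)$ satisfies
\begin{equation}\label{eq:cover}
|C'|\ge|C|\binom nw(q-1)^w\,q^{-mn}.
\end{equation}

We bound the average distance in $C'$. Fix a coordinate $i$, and let $(j,x)$ and $(j',x')$ be the $i$-th letters of two words of $C'$. Both strings agree with $z_i$ outside their marks, so the distance is finite. Put $\xi=\ind{x\ne z_i}$ and $\xi'=\ind{x'\ne z_i}$. If $j\ne j'$, the distance is $\xi+\xi'$. If $j=j'$, it is
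\[
\ind{x_j\ne x'_j}=\xi+\xi'-\xi\xi'\big(1+\ind{x_j=x'_j}\big).
\]

For $j\in[m]$ and each of the $q-1$ symbols $\sigma\ne(z_i)_j$, let $a_{j\sigma}$ be the fraction of words of $C'$ whose $i$-th letter has mark $j$ and marked symbol $\sigma$. Let $a_j=\sum_\sigma a_{j\sigma}$ and $b_i=\sum_ja_j$. Averaged over all $|C'|^2$ ordered pairs, the distance at coordinate $i$ is
\begin{align*}
2b_i-\sum_ja_j^2-\sum_{j,\sigma}a_{j\sigma}^2
&\le2b_i-\frac{b_i^2}{m}-\frac{b_i^2}{m(q-1)}\\
&=2\varphi(b_i),
\end{align*}
by the Cauchy-Schwarz inequality. We have $\sum_ib_i=w$. By concavity and monotonicity of $\varphi$, the average distance is at most $2n\varphi(w/n)\le2n\varphi(\beta)$. Therefore
\[
\Big(1-\frac1{|C'|}\Big)\delta\le2\varphi(\beta).
\]

If $\delta>2\varphi(\beta)$, then $|C'|$ is bounded independently of $n$, and \eqref{eq:cover} gives
\[
R^*(M_{q,m},\delta)\le m\log q-H_q(\beta),
\]
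which is the claim. The case $\delta=2\varphi(\beta)>0$ follows by letting $\beta'$ increase to $\beta$. If $\beta=0$, all distances within $B(z)$ are zero, so $|C'|\le1$ and \eqref{eq:cover} again gives the claim.
\end{IEEEproof}

The next lemma compares the two bounds uniformly in the distance.

\begin{lemma}\label{lem:compare}
Let $0<\eta<1$ and let $f:[0,\eta]\to[0,1)$ be continuously differentiable. Suppose that on $[0,\eta]$
\[
f'(s)\ge\gamma>0,\qquad f(s)\big(1-f(s)\big)\le\Lambda\,s(1-s).
\]
Then $D(\beta\|\eta)\le\Lambda\gamma^{-2}D\big(f(\beta)\|f(\eta)\big)$ for $0\le\beta\le\eta$.
\end{lemma}
\begin{IEEEproof}
Differentiating in the second argument shows that
\[
D(\beta\|\eta)=\int_\beta^\eta\frac{s-\beta}{s(1-s)}\,ds .
\]
Apply this formula to $D(f(\beta)\|f(\eta))$ and change variables:
\begin{align*}
D\big(f(\beta)\|f(\eta)\big)&=\int_\beta^\eta\frac{(f(s)-f(\beta))\,f'(s)}{f(s)(1-f(s))}\,ds\\
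&\ge\frac{\gamma^2}{\Lambda}\int_\beta^\eta\frac{s-\beta}{s(1-s)}\,ds .
\end{align*}
\end{IEEEproof}

\begin{corollary}\label{cor:main}
Let $q\ge2$ and $m\ge2$. Then $\Theta(M_{q,m})=q^{m-1}$, and \eqref{eq:LB} and \eqref{eq:UB} hold for all $\delta\ge0$. The Plotkin point is
\[
\delta_P=\Big(1-\frac1q\Big)\Big(2-\frac1m\Big).
\]
As $\epsilon\to0^+$, the excess rate at $\delta_P-\epsilon$ is bounded above and below by positive multiples of $\epsilon^2$.
\end{corollary}
\begin{IEEEproof}
The bound \eqref{eq:LB} is Theorem~\ref{thm:ach}. For $\delta\ge2\theta_m$, Theorem~\ref{thm:conv} with $\beta=\theta$ shows that $R^*(M_{q,m},\delta)=\log q^{m-1}$. This gives the capacity, and it gives \eqref{eq:UB} in that range.

For $\delta<2\theta_m$, choose $\beta$ with $\varphi(\beta)=\delta/2$. On $[0,\theta]$ we have $\varphi'(s)=1-s/(m\theta)\ge1-1/m$. For $0<s\le\theta$ we also have
\begin{align*}
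\frac{\varphi(s)(1-\varphi(s))}{s(1-s)}
&=\Big(1-\frac{s}{2m\theta}\Big)\Big(1+\frac{s^2}{2m\theta(1-s)}\Big)\\
&\le1+\frac{s}{2m\theta}\Big(\frac{s}{1-s}-1\Big)\\
&\le1+\frac{q-2}{2m},
\end{align*}
because $s/(1-s)\le q-1$. Lemma~\ref{lem:compare} with $f=\varphi$ and $\eta=\theta$ yields
\[
R_{GV}(q,\beta)\le\kappa_{q,m}D(\delta/2\,\|\,\theta_m).
\]
Together with Theorem~\ref{thm:conv} this is \eqref{eq:UB}. The remaining claims follow from \eqref{eq:LB}, \eqref{eq:UB} and
\[
D\Big(\theta_m-\frac\epsilon2\,\Big\|\,\theta_m\Big)=\frac{\epsilon^2}{8\theta_m(1-\theta_m)}+O(\epsilon^3).
\]
\end{IEEEproof}

\begin{remark}
For $m=1$, Theorem~\ref{thm:conv} is the usual Elias bound. In that case $\varphi'(\theta)=0$, so Lemma~\ref{lem:compare} does not apply. This is the only place where $m\ge2$ is needed.
\end{remark}

\section{Other alphabets}
We first replace the Hamming distance at the marked position by a general cost. We then turn to unweighted graphs.

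\subsection{General costs and non-integer alphabet sizes}
Let $\omega:\Z_c\to[0,\infty]$ with $\omega(0)=0$. Moving a letter $(j,x)\in[m]\times\Z_c^m$ to a string $z\in\Z_c^m$ costs $\omega(z_j-x_j)$ if $z$ agrees with $x$ outside $j$, and $\infty$ otherwise. The distance between two letters is the least total cost of moving both to a common string. Call the resulting weighted graph $M_{\omega,m}$. For $\omega(e)=\ind{e\ne0}$ it is $M_{c,m}$. Put
\[
Z(\lambda)=\sum_{e\in\Z_c}e^{-\lambda\omega(e)},\qquad
\Phi(\tau)=\inf_{\lambda>0}\big[\lambda\tau+\log Z(\lambda)\big].
\]

\begin{proposition}\label{prop:general}
For all $m\ge1$ and $\delta\ge0$,
\[
-\log\Big(1+\frac cm\Big)\le R^*(M_{\omega,m},\delta)-\big[m\log c-\Phi(\delta/2)\big]\le0 .
\]
\end{proposition}
\begin{IEEEproof}
By the method of types, a word can be moved at cost at most $\delta n/2$ to $\exp(n\Phi(\delta/2)+o(n))$ elements of $(\Z_c^m)^n$. For a code of distance greater than $\delta n$ these sets are disjoint. This proves the upper bound.

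For the lower bound, use the classes $S_{(j,\sigma)}$ from the proof of Theorem~\ref{thm:ach}. Let $\rho((j,x),(j',\sigma'))$ be $\omega(x_{j'}-\sigma')$ if $j'\ne j$, and $0$ if $j'=j$. Two letters with different marks can only meet at the string with $z_j=x'_j$ and $z_{j'}=x_{j'}$, so \eqref{eq:split} holds. Since $Z(\lambda)\ge1$,
\[
L(\lambda)\le\frac1m+\frac{Z(\lambda)}c\le\frac{Z(\lambda)}c\Big(1+\frac cm\Big).
\]
Now apply Proposition~\ref{prop:split} with $s=c^{m-1}$ and optimize over $\lambda$.
\end{IEEEproof}

Suppose that $\omega$ is $0$ on $a$ residues and $1$ on the others. Then $\log c-\Phi(\tau)=R_{GV}(c/a,\tau)$. So the curves with non-integer alphabet size that occur as bounds in \cite{cdp} are, after a shift and a rescaling of $\delta$, uniform limits of true rate-distance functions.

\subsection{Two-level codes on Kneser graphs}\label{sec:kneser}
Let $a\ge2$ and $c\ge2a$. For $u\in[c]^n$, let $S(u)$ be the set of words $x$ over $K_{c,a}$ with $u(i)\in x_i$ for all $i$. It is a product of maximum independent sets. If $u(i)\notin x_i$, then some $a$-set contains $u(i)$ and is disjoint from $x_i$. Hence the distance from a word $x$ to $S(u)$ is
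\begin{equation}\label{eq:kdist}
|\{i:u(i)\notin x_i\}|.
\end{equation}

A \emph{two-level code} is a list $u_1,\dots,u_N\in[c]^n$. Draw $k$ uniformly from $[N]$ and $x$ uniformly from $S(u_k)$. The \emph{conflict probability} $p_e$ is the probability that $x$ is within distance $\delta n$ of $S(u_l)$ for some $l\ne k$. Deleting the conflicting pairs $(k,x)$ leaves an independent set of $K_{c,a}(n,\delta n)$ with $(1-p_e)N\binom{c-1}{a-1}^n$ words. Let $R_2(\delta)$ be the supremum of $\limsup\frac1n\log N$ over sequences of two-level codes with $p_e\to0$. It is a lower bound on the excess rate of $K_{c,a}$.

\begin{theorem}\label{thm:kneser}
For every $\delta>0$,
\[
R_{GV}\Big(\frac ca,\delta\Big)\le R_2(\delta)\le\frac{a(c-a+1)}{(a-1)(c-a)}\,R_{GV}\Big(\frac ca,\delta\Big).
\]
\end{theorem}
\begin{IEEEproof}
For the lower bound, which is the rate obtained in \cite{cdp}, draw the $u_l$ independently and uniformly. For $l\ne k$, the distance \eqref{eq:kdist} from $x$ to $S(u_l)$ is binomial with parameters $n$ and $1-a/c$. The Chernoff bound gives $\E[p_e]\le(N-1)e^{-nR_{GV}(c/a,\delta)}$.

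For the upper bound we resample the message from a posterior distribution, as in the channel form of the Elias bound \cite{ag}. Put
\[
\eta=1-\frac{a-1}c,\qquad \gamma=\frac{c-a}{c-a+1},
\]
so that $\gamma\eta=1-a/c$. Fix $0<\beta\le\eta$ with $\gamma\beta<\delta$. Fix $\xi>0$, and suppose that $N\ge e^{n(D(\beta\|\eta)+3\xi)}$ for infinitely many $n$. We show that $p_e$ does not tend to zero.

Given $(k,x)$, remove one element $r_i$ from each $x_i$, independently. With probability $\beta$ remove $u_k(i)$, and otherwise remove a uniformly chosen one of the other $a-1$ elements. Let $z_i=x_i\setminus\{r_i\}$. Draw $k'$ from the conditional law of $k$ given $z$, independently of $(k,x)$ given $z$.

First, $k'\ne k$ with probability tending to one. Let $Q$ be the uniform distribution on $n$-tuples of $(a-1)$-sets. The ratio $P(z|k)/Q(z)$ is a product of $n$ factors. The $i$-th factor is $\beta/\eta$ if $u_k(i)\notin z_i$, which has probability $\beta$, and it is $(1-\beta)/(1-\eta)$ otherwise. By the law of large numbers, the ratio is at most $e^{n(D(\beta\|\eta)+\xi)}$ with probability tending to one. Also $P(z)\ge e^{-n\xi}Q(z)$, except with probability at most $e^{-n\xi}$. When both events hold,
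\[
P(k|z)=\frac{P(z|k)}{N\,P(z)}\le e^{-n\xi}.
\]
Hence $P[k'=k]=\E[P(k|z)]\to0$.

Second, $x$ is close to $S(u_{k'})$ on average. Fix $i$ and condition on $z$. Let $\pi$ be the conditional law of $u_k(i)$, and let $b=\pi([c]\setminus z_i)$. If $u_k(i)\notin z_i$, then $r_i=u_k(i)$. Otherwise $r_i$ is uniform on the $c-a+1$ elements outside $z_i$. The element $u_{k'}(i)$ has law $\pi$ and is independent of $r_i$. Therefore
\begin{align*}
P[u_{k'}(i)\notin x_i\mid z]
&=b-\sum_{v\notin z_i}\pi(v)\Big(\pi(v)+\frac{1-b}{c-a+1}\Big)\\
&\le b-\frac{b^2+b(1-b)}{c-a+1}=\gamma b,
\end{align*}
by the Cauchy-Schwarz inequality. Since $\E[b]=\beta$, the expected distance from $x$ to $S(u_{k'})$ is at most $\gamma\beta n$.

Markov's inequality and the first step give $p_e\ge1-\gamma\beta/\delta-o(1)$, as required. Thus $R_2(\delta)\le D(\beta\|\eta)$. Letting $\beta$ increase to $\min(\delta/\gamma,\eta)$, we find that $R_2(\delta)=0$ for $\delta\ge1-a/c$, and that $R_2(\delta)\le D(\delta/\gamma\,\|\,\eta)$ otherwise.

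Finally apply Lemma~\ref{lem:compare} to $f(s)=\gamma s$. The ratio $(1-\gamma s)/(1-s)$ increases with $s$ and equals $a/(a-1)$ at $s=\eta$. So we may take $\Lambda=\gamma a/(a-1)$, and $\Lambda\gamma^{-2}$ is the stated factor.
\end{IEEEproof}

The factor in Theorem~\ref{thm:kneser} tends to one as $a\to\infty$, and for every Kneser graph $R_2$ is of order $\epsilon^2$ at the Plotkin point. The proof uses the fact that the code is built from whole sets $S(u)$. It says nothing about an arbitrary independent set of $K_{c,a}(n,\delta n)$. Whether the unrestricted excess rate of a Kneser graph is of order $\epsilon^2$ remains open.

\end{document}
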